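\documentclass[12pt,a4paper]{amsart}
\calclayout
\numberwithin{equation}{section}
\allowdisplaybreaks
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Chemical distance in the two-sided level-set]
{A short proof of the chemical distance bound for the two-sided level-set of the 2D Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Zhang proved that, with high probability, every macroscopic path in a two-sided level-set of the discrete Gaussian free field on a planar box of side $N$ has length more than $N^{1+\epsilon}$. We give a short, self-contained proof. It reduces the theorem to one union bound over crossings of disjoint squares, and needs no estimates on harmonic functions or Green's functions.
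\end{abstract}

\maketitle

\section{Introduction}

The one-sided and two-sided level-sets of the two-dimensional discrete Gaussian free field (DGFF) have different intrinsic geometries. The set where the field lies above a fixed level contains, with probability bounded below, macroscopic paths of nearly linear length \cite{DL,DW}. Gao and Zhang \cite{GZ} showed that this fails once the field is constrained from both sides: the length must then exceed the Euclidean distance by a polynomial factor. The purpose of this paper is to give a simpler proof of their theorem.

We first fix the model. Let $V_N=[-N/2,N/2]^2\cap\mathbb Z^2$, and let $\eta^{V_{2N}}$ be the DGFF on $V_{2N}$ with Dirichlet boundary conditions. This is the centered Gaussian field that vanishes outside $U_N=(-N,N)^2\cap\mathbb Z^2$ and whose covariance is the Green's function of simple random walk killed on leaving $U_N$. All paths are nearest-neighbor paths. For a path $P$, write $|P|$ for its number of steps and $\|P\|$ for the Euclidean distance between its endpoints. Call $P$ \emph{$\lambda$-open} if $|\eta^{V_{2N}}|\le\lambda$ at all of its vertices, and put
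\[
\mathcal P_N^{\kappa,\epsilon}=\big\{\text{paths } P \text{ in } V_N \text{ with } \|P\|\ge\kappa N \text{ and } |P|\le N^{1+\epsilon}\big\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{GZ}}]\label{thm:main}
Given $\lambda>0$, one can find $\epsilon=\epsilon(\lambda)>0$ such that, for all $\kappa\in(0,1)$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\mathbb P\big(\mathcal P_N^{\kappa,\epsilon}\text{ contains a $\lambda$-open path}\big)=0.
\end{equation}
\end{thm}

\begin{rem}\label{rem:quant}
For $\lambda\ge1$ the proof gives $\epsilon(\lambda)\ge e^{-a\lambda^2}$ with an absolute constant $a$, as in \cite{GZ}. It bounds the probability in \eqref{eq:main} by $4/(\kappa^3N)$ for large $N$, whereas the rate stated in \cite{GZ} is $N^{-c\lambda^{-2}}$. The condition on $N$ is explicit (see \eqref{eq:N-large}), so $\lambda$ may also grow with $N$.
\end{rem}

\begin{rem}\label{rem:boundary}
The same proof applies to paths in $V_{\delta N}$ for the DGFF on $V_N$, for each fixed $\delta\in(0,1)$.
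\end{rem}

\subsection{Background}
Aizenman and Burchard \cite{AB} gave a general criterion for random curves to have dimension larger than $1$. They assume that $k$ well-separated rectangles are all crossed with probability exponentially small in $k$. They deduce that nested ``straight runs'' cannot occur at too many scales, and turn this into a lower bound on capacity. The criterion applies to critical planar percolation, and Vernotte \cite{Ve} has applied it to nodal lines of smooth Gaussian fields. Our overall plan, to exclude nested straight runs by a union bound, is that of \cite{AB}, but we use none of its results.

For the DGFF, the obstacle is the logarithmic correlation of the field. The proof in \cite{GZ} starts from the tree of sub-paths constructed by Ding and Zhang \cite{DZ}. It bounds the flow through nearly straight open sub-paths by a large deviation induction on the levels of this tree, and it controls harmonic extensions of the field at every level. From \cite{DZ} we take the word ``tame'' and the principle that each untamed scale costs a fixed factor in length.

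We handle the correlations with Le Jan's isomorphism \cite{LJ}, which identifies half the square of the DGFF with the occupation field of a random walk loop soup. The relevance of the loop soup to two-sided level-sets was pointed out in \cite{GZ}, though it is not used in the proof there. Gao, Nolin and Qian \cite{GNQ} used it to construct open crossings at level $C\sqrt{\log\log N}$. In a recent preprint, Fang and Xu \cite{FX} construct such crossings at a large constant level, so that Theorem~\ref{thm:main} is not vacuous. They also show, by a Gaussian translation, that the crossing probability of an axis-parallel square is bounded away from $1$. Our Lemma~\ref{lem:square} is a bound of the same form for tilted squares, and it too is proved by a translation.

\subsection{Notation conventions}
We write $[m]=\{1,\dots,m\}$, $\|\cdot\|$ for the Euclidean norm, and $\Phi$ for the standard normal distribution function. For $z\in\mathbb Z^2$ and $R>0$, let
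\[
D(z,R)=\{x\in\mathbb Z^2:\|x-z\|<R\}.
\]
The rotation of a vector $e$ by $\pi/2$ is $e^\perp$. A path is also regarded as a polygonal curve, and its \emph{chord} is the segment joining its endpoints. Throughout,
\[
K=50n\quad\text{for an integer } n\ge2,
\]
which will be chosen in Section~\ref{sec:proof} in terms of $\lambda$ alone.

\subsection{Outline of the proof}
The proof rests on three lemmas. By Lemma~\ref{lem:decouple}, the absolute value of the DGFF dominates the absolute values of independent zero-boundary fields in any disjoint sets, whatever their sizes. This replaces all estimates on harmonic functions. By Lemma~\ref{lem:nested}, a short path has one vertex around which it is nearly straight at most scales. We find this vertex by repeatedly cutting the path in two and keeping the more efficient piece, which replaces both the tree of \cite{DZ} and the capacity estimate of \cite{AB}. By Lemma~\ref{lem:square}, a square has no open crossing with probability at least $p(\lambda)>0$.

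A path that is nearly straight around a vertex at many scales crosses many disjoint squares. Section~\ref{sec:tame} shows that this is very unlikely for a given vertex, and Section~\ref{sec:proof} sums over the vertices.

\section{Preliminaries}\label{sec:pre}
This section contains one lemma about the field and one deterministic lemma about paths.

\subsection{Decoupling the absolute value of the DGFF}
For finite $U\subseteq\mathbb Z^2$, let $M_U$ be the matrix indexed by $U$ with entry $1/4$ for pairs of neighbors and $0$ otherwise. Its spectral radius is less than $1$, because simple random walk eventually leaves $U$. Let $\varphi^U$ be the centered Gaussian field with covariance $(I-M_U)^{-1}$ on $U$, extended by zero to $\mathbb Z^2$. In particular, $\eta^{V_{2N}}=\varphi^{U_N}$ in law.

Say that a measurable set $\mathcal A$ of functions $\mathbb Z^2\to\mathbb R$ is \emph{decreasing on $W$} if $h\in\mathcal A$ and $|h'|\le|h|$ on $W$ together imply $h'\in\mathcal A$.

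\begin{lem}\label{lem:decouple}
Let $W_1,\dots,W_\ell$ be disjoint subsets of a finite set $U\subseteq\mathbb Z^2$, and let $\mathcal A_i$ be decreasing on $W_i$ for each $i$. Then
\[
\mathbb P\Big(\varphi^U\in\bigcap_{i\in[\ell]}\mathcal A_i\Big)\le\prod_{i\in[\ell]}\mathbb P\big(\varphi^{W_i}\in\mathcal A_i\big).
\]
\end{lem}

This is immediate from Le Jan's isomorphism \cite{LJ}, which is \eqref{eq:iso} below. For completeness we include the standard computation behind it; see also \cite{LP}.

\begin{proof}
A \emph{loop} is a sequence $\omega=(\omega_1,\dots,\omega_k)$ of vertices, $k\ge2$, in which cyclically consecutive terms are neighbors. Set $\mu(\omega)=4^{-k}/(2k)$. Take a Poisson number of copies of each loop $\omega$, with mean $\mu(\omega)$, and let each copy deposit an exponential mass of mean $1$ at each of its $k$ terms. In addition, give each vertex a $\mathrm{Gamma}(1/2,1)$ mass of its own. All these variables are independent. For finite $W$ and $x\in W$, let $L^W(x)$ be the own mass of $x$ plus the mass deposited at $x$ by loops contained in $W$. We claim that
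\begin{equation}\label{eq:iso}
L^W\ \text{ has the law of }\ \tfrac12(\varphi^W)^2\ \text{ on } W.
\end{equation}
Indeed, let $t:W\to[0,\infty)$ and $g=1/(1+t)$, viewed also as diagonal matrices, and write $M=M_W$. The identity $\sum_{k\ge1}\operatorname{tr}(B^k)/k=-\log\det(I-B)$, applied to $B=gM$ and to $B=M$, gives
\begin{align*}
\mathbb E\,e^{-\sum_xt(x)L^W(x)}
&=(\det g)^{1/2}\exp\Big(\sum_{\omega\subseteq W}\mu(\omega)\big(g(\omega_1)\cdots g(\omega_k)-1\big)\Big)\\
&=(\det g)^{1/2}\exp\Big(\sum_{k\ge1}\frac{\operatorname{tr}((gM)^k)-\operatorname{tr}(M^k)}{2k}\Big)\\
&=\Big(\frac{\det(I-M)}{\det(I+t-M)}\Big)^{1/2}
=\mathbb E\,e^{-\frac12\sum_xt(x)\varphi^W(x)^2}.
\end{align*}
This proves \eqref{eq:iso}. By construction, $L^U\ge L^{W_i}$ on $W_i$, and the fields $L^{W_i}$ are independent, since no loop or vertex is contained in two of the $W_i$. The lemma follows.
\end{proof}

\subsection{Nested sub-paths of a short path}

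\begin{defi}
For an integer $j\ge0$, a path $Q$ is \emph{in scale $j$} if $K^j\le\|Q\|\le3K^j$. For $j\ge1$, it is \emph{$j$-tame} if it is in scale $j$ and all of its vertices are within distance $K^{j-1}$ of its chord.
\end{defi}

The \emph{stretch} of a path with distinct endpoints is $s(Q)=|Q|/\|Q\|\ge1$.

\begin{lem}\label{lem:nested}
Let $m\ge1$ and let $P$ be a path with $\|P\|\ge K^m$. Then $P$ has a vertex $v$ that lies on a $j$-tame sub-path of $P$ for all but at most $5K^2\log s(P)$ values of $j\in[m]$.
\end{lem}

\begin{proof}
If a path $Q$ is cut at a vertex into $Q'$ and $Q''$, all three having distinct endpoints, then
\begin{equation}\label{eq:cut}
\min\{s(Q'),s(Q'')\}\le\frac{|Q|}{\|Q'\|+\|Q''\|}\le s(Q).
\end{equation}
We use this in two ways.

\smallskip
(a) \emph{If $j\ge0$ and $\|Q\|\ge K^j$, then $Q$ has a sub-path in scale $j$ with stretch at most $s(Q)$.}

If $\|Q\|>3K^j$, cut $Q$ at its first vertex at distance at least $K^j$ from its starting point. This distance is at most $K^j+1\le2K^j$, so $\|Q'\|,\|Q''\|\ge K^j$. Keep the piece with the smaller stretch and repeat. The number of steps decreases each time, so we end with a path in scale $j$.

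\smallskip
(b) \emph{If $Q$ is in scale $j\ge1$ but is not $j$-tame, then $Q$ has a sub-path in scale $j-1$ with stretch at most $e^{-1/(5K^2)}s(Q)$.}

Let $r=K^{j-1}$, and cut $Q$ at a vertex $z$ at distance more than $r$ from the chord. Then $\|Q'\|,\|Q''\|\ge r$, and
\[
\|Q'\|+\|Q''\|\ge\sqrt{\|Q\|^2+4r^2}\ge\|Q\|\sqrt{1+\frac4{9K^2}}\ge e^{1/(5K^2)}\|Q\|.
\]
To see the first inequality, project $z$ onto the line containing the chord. If the projection lies on the chord, reflect one endpoint in the parallel line through $z$ and use the triangle inequality. Otherwise the left side is at least $\|Q\|+r$, which suffices because $\|Q\|\ge2r$. Now use \eqref{eq:cut}, and apply (a) to the piece with the smaller stretch.

\smallskip
Using (a) and (b), choose sub-paths $P\supseteq P_m\supseteq\dots\supseteq P_0$, with $P_j$ in scale $j$, such that the stretch never increases and $s(P_{j-1})\le e^{-1/(5K^2)}s(P_j)$ whenever $P_j$ is not $j$-tame. Since $s(P_0)\ge1$, this last case arises at most $5K^2\log s(P)$ times. Take $v$ to be any vertex of $P_0$.
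\end{proof}

\section{Open paths are rarely tame at many scales}\label{sec:tame}
In this section $\lambda>0$ is fixed, and
\[
p=1-\Phi(24\lambda)>0.
\]
Given a finite set $U\subseteq\mathbb Z^2$, call a path \emph{open} if $|\varphi^U|\le\lambda$ at all of its vertices. Let $X_m(v)$ be the number of $j\in[m]$ for which $v$ lies on an open $j$-tame path.

\begin{thm}\label{thm:vertex}
If $m\ge1$, $v\in\mathbb Z^2$ and $D(v,K^m/2)\subseteq U$, then
\[
\mathbb P\big(X_m(v)\ge m/2\big)\le\big((10K+1)e^{-pK/100}\big)^m.
\]
\end{thm}

We estimate the crossing probability of one square in Section~\ref{subsec:square}, and deduce the theorem in Section~\ref{subsec:vertex}.

\subsection{Tilted squares}\label{subsec:square}
For $z\in\mathbb Z^2$, an integer $r\ge1$ and a unit vector $e\in\mathbb R^2$, let
\[
S(z,r,e)=\{z+\alpha e+\beta e^\perp:|\alpha|,|\beta|\le4r\}.
\]
Let $\mathcal A(z,r,e)$ be the set of $h:\mathbb Z^2\to\mathbb R$ for which some curve in $S(z,r,e)$ joins the two sides perpendicular to $e$ and runs along lattice edges having $|h|\le\lambda$ at both ends. The curve may begin and end in the interior of an edge. Since $4\sqrt2\,r+1<7r$, every edge meeting the square has both ends in $D(z,7r)$. In particular, $\mathcal A(z,r,e)$ is decreasing on $D(z,8r)$.

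\begin{lem}\label{lem:square}
For all $z,r,e$ as above, $\mathbb P\big(\varphi^{D(z,8r)}\in\mathcal A(z,r,e)\big)\le1-p$.
\end{lem}

\begin{proof}
Write $D=D(z,8r)$, $\varphi=\varphi^D$, $\mathcal A=\mathcal A(z,r,e)$ and $\mathcal A'=\mathcal A(z,r,e^\perp)$. The quarter turn about $z$ preserves the lattice, the disc and the square, so
\[
q:=\mathbb P(\varphi\in\mathcal A)=\mathbb P(\varphi\in\mathcal A').
\]
Let $f(x)=3\lambda\min\{1,(8-\|x-z\|/r)_+\}$. This function equals $3\lambda$ on $D(z,7r)$ and vanishes outside $D$.

The events $\{\varphi\in\mathcal A\}$ and $\{\varphi+f\in\mathcal A'\}$ are disjoint. Indeed, curves crossing a square in the two directions must meet, and lattice edges that meet share a vertex. If both events occurred, some $x\in D(z,7r)$ would satisfy both $|\varphi(x)|\le\lambda$ and $|\varphi(x)+3\lambda|\le\lambda$, which is impossible.

The matrix $(I-M_D)^{1/2}$ maps $\varphi$ and $\varphi+f$ to Gaussian vectors with identity covariance. Their means are at distance $\sigma$, where
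\[
\sigma^2=\langle f,(I-M_D)f\rangle=\frac14\sum_{\text{edges }\{x,y\}}\big(f(x)-f(y)\big)^2\le|D|\Big(\frac{3\lambda}r\Big)^2\le(48\lambda)^2.
\]
Hence the total variation distance between the laws of $\varphi$ and $\varphi+f$ is $2\Phi(\sigma/2)-1\le1-2p$. It follows that
\[
1\ge\mathbb P(\varphi\in\mathcal A)+\mathbb P(\varphi+f\in\mathcal A')\ge2q-(1-2p),
\]
that is, $q\le1-p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vertex}}\label{subsec:vertex}
Let $E$ be a set of $10K$ equally spaced unit vectors; note that $E=-E$. For $i\in[n]$, $j\in[m]$ and $e\in E$, fix a lattice point $z_{i,j,e}$ within distance $1$ of $v+20iK^{j-1}e$, and set
\[
\mathcal A_{j,e}=\bigcap_{i\in[n]}\mathcal A(z_{i,j,e},K^{j-1},e).
\]

\smallskip
\textbf{Step 1.} \emph{If $v$ lies on an open $j$-tame path $Q$, then $\varphi^U\in\mathcal A_{j,e}$ for some $e\in E$.}

Put $r=K^{j-1}$. Choose $e\in E$ making an angle of at most $\pi/(10K)$ with the chord of $Q$, and write points of the plane as $v+\alpha e+\beta e^\perp$. Along the chord, $\beta$ varies by at most $3Kr\cdot\pi/(10K)\le r$, and therefore $\alpha$ varies by at least $(K-1)r$. Since $Q$ stays within distance $r$ of its chord and passes through $v$, we have $|\beta|\le3r$ on $Q$. After replacing $e$ by $-e$ if necessary, one endpoint of $Q$ has
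\[
\alpha\ge(K-1)r/2\ge(20n+5)r.
\]
For each of the squares $S(z_{i,j,e},r,e)$, $i\in[n]$, the range of $\beta$ contains $[-3r,3r]$, and the range of $\alpha$ is contained in $[15r,(20n+5)r]$. So the part of $Q$ between $v$ and that endpoint crosses all these squares in direction $e$.

\smallskip
\textbf{Step 2.} \emph{For every $J\subseteq[m]$ and every $(e_j)_{j\in J}\in E^J$,}
\begin{equation}\label{eq:fixed}
\mathbb P\Big(\varphi^U\in\bigcap_{j\in J}\mathcal A_{j,e_j}\Big)\le(1-p)^{n|J|}.
\end{equation}

The disc $D(z_{i,j,e_j},8K^{j-1})$ is contained in the annulus
\[
\big\{x\in\mathbb Z^2:(20i-9)K^{j-1}<\|x-v\|<(20i+9)K^{j-1}\big\}.
\]
Since $20n+9\le K/2$, these annuli are pairwise disjoint as $(i,j)$ ranges over $[n]\times J$, and they lie in $D(v,K^m/2)\subseteq U$. Thus \eqref{eq:fixed} follows from Lemmas~\ref{lem:decouple} and~\ref{lem:square}.

\smallskip
By Step 1, if $X_m(v)\ge m/2$, then the event in \eqref{eq:fixed} occurs for some $J$ with $|J|\ge m/2$ and some $(e_j)_{j\in J}$. There are at most $(10K+1)^m$ such choices. By Step 2, each has probability at most $e^{-pnm/2}=e^{-pKm/100}$. \qed

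\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $K\ge100$ be the smallest multiple of $50$ with
\begin{equation}\label{eq:K}
(10K+1)e^{-pK/100}\le K^{-6},
\end{equation}
and let $\epsilon=1/(40K^2\log K)$. Both depend only on $\lambda$. Let $\kappa\in(0,1)$, and suppose $N$ is so large that
\begin{equation}\label{eq:N-large}
\kappa N\ge K\quad\text{and}\quad N^\epsilon\ge\kappa^{-2}.
\end{equation}
Set $m=\lfloor\log_K(\kappa N)\rfloor$. Then $m\ge1$, and hence $m\ge\frac12\log_K(\kappa N)$.

Every $P\in\mathcal P_N^{\kappa,\epsilon}$ satisfies $\|P\|\ge K^m$ and $s(P)\le N^\epsilon/\kappa\le\kappa N^{2\epsilon}\le(\kappa N)^{2\epsilon}$. Consequently,
\[
5K^2\log s(P)\le\tfrac14\log_K(\kappa N)\le m/2.
\]
Take $U=U_N$. If $P$ is $\lambda$-open, then so are its sub-paths, and Lemma~\ref{lem:nested} provides a vertex $v\in V_N$ with $X_m(v)\ge m/2$. For every $v\in V_N$ we have $D(v,K^m/2)\subseteq D(v,N/2)\subseteq U_N$. Theorem~\ref{thm:vertex} and \eqref{eq:K} therefore give
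\[
\mathbb P\big(\mathcal P_N^{\kappa,\epsilon}\text{ contains a $\lambda$-open path}\big)
\le|V_N|\,K^{-6m}\le\frac{4N^2}{(\kappa N)^3}=\frac4{\kappa^3N}.
\]
This proves Theorem~\ref{thm:main}. \qed

\medskip
It remains to justify the two remarks. There is an absolute constant $C$ such that \eqref{eq:K} holds whenever $K\ge Cp^{-2}$, and such that $p\ge e^{-C\lambda^2}$ for $\lambda\ge1$. This gives the bound $\epsilon\ge e^{-a\lambda^2}$ in Remark~\ref{rem:quant}. For Remark~\ref{rem:boundary}, we may assume $\kappa\le(1-\delta)/2$, since decreasing $\kappa$ enlarges the event. For large $N$, the disc $D(v,K^m/2)$ then lies in the interior of $V_N$ for every $v\in V_{\delta N}$, and the proof above applies unchanged.

\end{document}
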